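\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tS}{\tau_{\mathrm{SR}}}
\newcommand{\tL}{\tau_{\mathrm{LR}}}

\title{Sharp Rates for Private and Bandwidth-Constrained Goodness-of-Fit Testing of Discrete Distributions at Every Local Sample Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $m$ servers holds $n$ observations from a distribution on $d$ categories and releases a transcript that is either $b$ bits long or $\epsilon$-differentially private. We determine the minimax separation rate for testing uniformity, up to constant factors, for all $n\ge2$, $m$, $d$ and $b$, and for all $\epsilon\le1$ with $m\epsilon^2$ above a constant, with and without shared randomness. Matching bounds for general bandwidth or under privacy were known for $n=1$ and for $n\gg m^2d^2\log^2d$, where the rates are those of a Gaussian model. We show that the Gaussian rates hold as soon as $n\ge d\log d$, whatever $m$ is, and that new phases appear for smaller $n$. For example, under privacy and without shared randomness, detecting a constant separation takes order $d^{4/3}/\epsilon^2$ servers with two observations each, against $d^{3/2}/\epsilon^2$ servers with one.
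\end{abstract}

\section{Introduction}

In federated inference the analyst sees only what the servers are able, or allowed, to release. The two standard restrictions are a limit on the length of each message and a differential privacy guarantee for each server's data. We study their cost in a basic problem: deciding whether a distribution on $d$ categories is uniform when $m$ servers hold $n$ observations each.

The two ends of the range of $n$ are understood. For $n=1$ the rates were found in \cite{ACT,ACFST}, and the benefit of bandwidth is exponential. Vuursteen \cite{V} treated the regime $md\log d/\sqrt n\to0$ by transferring the Gaussian results of \cite{SVZ,CCV} through Le Cam equivalence; there the benefit of bandwidth is polynomial. His condition requires each server to hold far more observations than there are servers or categories. He also showed that the equivalence can fail for smaller $n$, and left the other regimes open.

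We find the rates for every $n\ge2$. The bounds are non-asymptotic, have no logarithmic gaps, and come with explicit protocols. Two features of the answer occur in neither of the known regimes. Under a bandwidth constraint, when $n$ is close to $d$, it can be optimal to report the categories with unusually large counts. Under privacy without shared randomness there is a phase in which the squared rate decays like $(m\epsilon^2)^{-3/4}$.

Section~\ref{sec:problem} sets up the problem and Section~\ref{sec:rates} states the rates. Section~\ref{sec:ideas} outlines the arguments, and Section~\ref{sec:gauss} compares the rates with the Gaussian ones. Full proofs are in the appendix.

\subsection{Related work}

One-bit tests with several observations per server were introduced by Fischer, Meir and Oshman \cite{FMO}. Meir, Minzer and Oshman \cite{MMO} proved lower bounds for short messages by Fourier analysis, and we do not claim the one-bit shared randomness lower bound as new. Meir \cite{Meir} attained the squared separation $\sqrt d/(n\sqrt m)$ by sending collision counts of $O(\log(1/\rho))$ bits, where $\rho$ is the separation. Diakonikolas et al.\ \cite{DGKR} studied the total communication in a blackboard model. For estimation, \cite{ACLST} gives the bandwidth-constrained rates in most regimes up to logarithmic factors. Extensions of the Gaussian testing problem are studied in \cite{CN}.

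Under privacy, the closest work after \cite{V} is that of Canonne, Gentle and Singhal \cite{CGS}. They showed that $O(d/(n\rho^2\epsilon^2))$ servers suffice with shared randomness and $\tilde O(d^{3/2}/(n\rho^2\epsilon^2))$ without, and suggested that these bounds are tight in the main regime of interest. Theorem~\ref{thm:priv} determines when they are tight and improves on them elsewhere. Their local randomness protocol can be run with the same kernel at every server, which we do not require.

Several ingredients of our proofs have precedents. Adapting the prior to the kernels, random hashing and Hadamard sets come from \cite{ACT,ACFST}. They are combined with a majority vote over the local sample in \cite{CGS}. Reporting one observation per block of categories is used in \cite{ACLST}. Bounds on the Fisher information of a quantized sample, including the role of heavy-tailed scores, are due to \cite{BHO}. Bounding mutual information by Fisher information through a log-Sobolev inequality appears in \cite{ALPC}. Controlling the evidence in one transcript by what the earlier ones reveal is the strategy of \cite{DGKR,AJM,ACLST2}.

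\subsection{Notation and notions}

We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. Constants $c,C$ may change between lines and depend at most on the error level $\alpha$. We put $a^+=a\vee0$, $a^-=(-a)\vee0$ and $\log_+=(\log)^+$. The norms $\|\cdot\|_p$ are vector norms, $\|\cdot\|_{L^p}$ are function norms, $\|\cdot\|$ is the spectral norm, and $\|\cdot\|_F$ is the Frobenius norm of a matrix or tensor. Throughout,
\[
\lambda=\frac nd,\qquad \kappa(x)=1+\frac{x}{\log^2(e+x)},\qquad h(x)=(1+x)\log(1+x)-x .
\]
The function $\kappa$ is increasing, and $\kappa(ax)\le a\kappa(x)$ for $a\ge1$. Considering $x\le1$ and $x>1$ separately gives
\begin{equation}\label{eq:h}
x^2\asymp h(x)\,\kappa(h(x))\qquad(x\ge-1).
\end{equation}

\section{Problem formulation}\label{sec:problem}

\subsection{The distributed framework}

Server $j\in[m]$ observes $X^{(j)}\in[d]^n$, consisting of $n$ independent draws from a distribution $q$. It releases $Y^{(j)}\sim K^j(\cdot\,|X^{(j)},U)$, where $U$ is shared randomness independent of the data. A central server computes a test $T\in\{0,1\}$ from the transcripts and $U$. The protocol uses \emph{local randomness} (LR) if $U$ is constant and \emph{shared randomness} (SR) otherwise.

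\begin{definition}
A protocol has \emph{bandwidth $b\in\mathbb N$} if each transcript takes at most $2^b$ values. It is \emph{$(\epsilon,\delta)$-private} if $K^j(A|x,U)\le e^\epsilon K^j(A|x',U)+\delta$ for all $j$, all events $A$ and all $x,x'\in[d]^n$.
\end{definition}

As in \cite{V}, the privacy guarantee covers a server's entire sample.

\subsection{Distributed goodness-of-fit testing}

Let $q_0=(1/d,\dots,1/d)$, and write $\P_0,\E_0$ for probability and expectation under $q_0$. The risk at separation $\rho$ is
\[
\mathcal R(T,\rho)=\P_0(T=1)+\sup_{q:\ \|q-q_0\|_1\ge\rho}\P_q(T=0).
\]
We call $\rho_*$ the \emph{minimax rate} of a class $\mathscr T$ of protocols if for each $\alpha\in(0,1)$ there are $c_\alpha,C_\alpha>0$, depending only on $\alpha$, such that
\[
\inf_{T\in\mathscr T}\mathcal R(T,\rho)\le\alpha\ \text{ if }\rho\ge C_\alpha\rho_*,\qquad
\inf_{T\in\mathscr T}\mathcal R(T,\rho)\ge1-\alpha\ \text{ if }\rho\le c_\alpha(\rho_*\wedge1).
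\]
In \cite{V} the alternatives also satisfy $\max_iq_i/\min_iq_i\le R$. Our upper bounds need no such restriction. Our lower bounds hold under it with $R=3$, and with any fixed $R>1$ after a change of constants.

\section{Minimax rates for all sample sizes}\label{sec:rates}

The bandwidth enters through two effective dimensions. With $u=b\wedge\log(e+d/b)$, let
\[
\tS=d\wedge2^b\wedge\frac{b\,d/n}{\log(1+d/n)},\qquad\quad
\tL=d\wedge2^b\wedge b\,\kappa\Big(\frac{ud}{n}\Big).
\]

\begin{theorem}\label{thm:band}
For all $n,d\ge2$ and $m,b\ge1$, the minimax rate under bandwidth $b$ is given by
\[
\rho_*^2=\frac{d}{mn\sqrt{\tS}}\wedge\frac{\sqrt d}{n\sqrt m}\quad\text{(SR)},\qquad\quad
\rho_*^2=\frac{d^{3/2}}{mn\,\tL}\wedge\frac{\sqrt d}{n\sqrt m}\quad\text{(LR)}.
\]
\end{theorem}

The quantity $\tS$ doubles with each bit until $b$ reaches about $\log(d/n)$, and then grows linearly until it reaches $d$. This joins the exponential regime of \cite{ACT} to the regime of \cite{V}. The two effective dimensions can differ. For $n=d$ and $b=\lceil\sqrt d\,\rceil$ we have $\tS\asymp b$, while $\tL\asymp b\log d/(\log\log d)^2$.

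\begin{theorem}\label{thm:priv}
Let $n,d\ge2$, $0<\epsilon\le1$ and $M=m\epsilon^2$. If $M\ge C_\alpha$ and $0\le\delta\le c_\alpha/m$, the minimax rate of $(\epsilon,\delta)$-private protocols is given by
\begin{align*}
\rho_*^2&=\frac{d}{nM}\wedge\frac{d}{n\sqrt M\,(n\wedge\sqrt d)}&&\text{(SR)},\\
\rho_*^2&=\frac{d^{3/2}}{nM}\wedge\frac{d}{nM^{3/4}}\wedge\frac{d}{n\sqrt M\,(n\wedge\sqrt d)}&&\text{(LR)}.
\end{align*}
Both rates are attained by $(\epsilon,0)$-private protocols with one-bit transcripts.
\end{theorem}

A lower bound on $M$ is necessary. An $(\epsilon,0)$-private transcript carries Kullback--Leibler divergence $O(\epsilon^2)$ between any two hypotheses, so no test has power when $M\to0$. The ranges of $\epsilon$ in \cite[Theorem 2]{V} should be read with this restriction.

The middle LR term is the smallest when $n^4<M<d^2$. For $n=2$ the number of servers required is of order $\epsilon^{-2}\big(d^{3/2}\rho^{-2}\wedge d^{4/3}\rho^{-8/3}\big)$. The squared rates $d/(nM)$ and $d^{3/2}/(nM)$ that correspond to the bounds of \cite{CGS} are optimal for $M\gtrsim n^2\wedge d$ and $M\gtrsim d^2$, respectively.

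\section{Deriving the rates without a Gaussian approximation}\label{sec:ideas}

Write $q=(\one+\theta)/d$. The likelihood ratio $\prod_{a\le n}(1+\theta_{x_a})$ of one server need not be close to one at the critical separation, so it cannot simply be linearized.

For the lower bounds we reveal the transcripts one at a time and linearize only after averaging over the current posterior of $\theta$. A log-Sobolev inequality shows that the posterior stays close to the prior in relative entropy. Hypercontractivity then shows that the averaged nonlinear terms are about as small as they are under the prior. A stopping argument removes the part of the posterior on which this fails. The linear term is governed by the Fisher information matrix of one transcript. Its trace, at most of order $\tL$, decides the LR rate. Its squared Frobenius norm, at most of order $\tS$, decides the SR rate.

The exponent $3/4$ comes from a dichotomy. Suppose that $n=2$ and that the servers measure $k$ fixed Fourier coefficients of $q$. An alternative can avoid detection by having little energy on these frequencies. But the sum of the $k$ characters, with its peak at the origin removed, is a kernel bounded by $O(\sqrt k)$. Its mean at the two observations compares the energy on the chosen frequencies with their proportional share of the total energy. So the avoidance can itself be detected. The two tests balance at $k=\sqrt M$.

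\section{Comparison with the Gaussian model}\label{sec:gauss}

The Gaussian bandwidth rates in \cite[Theorem 1]{V} are those of Theorem~\ref{thm:band} with $b\wedge d$ in place of $\tS$ and $\tL$. The Gaussian privacy rates in \cite[Theorem 2]{V} are, up to poly-logarithmic factors, $\frac{d}{nM}\wedge\frac{\sqrt d}{n\sqrt M}$ and $\frac{d^{3/2}}{nM}\wedge\frac{\sqrt d}{n\sqrt M}$.

\begin{corollary}
The Gaussian bandwidth rates hold for all $m$ and $b$ if $n\gtrsim d$ (SR) or $n\gtrsim d\log d$ (LR), and neither condition can be weakened. In the setting of Theorem~\ref{thm:priv}, the Gaussian privacy rates hold without logarithmic factors if $n\gtrsim\sqrt d$.
\end{corollary}

\begin{proof}
Under the stated conditions $\tS$, respectively $\tL$, is of order $b\wedge d$. If $n=o(d)$, respectively $n=o(d\log d)$, take $b=\lceil\sqrt d\,\rceil$ and $m\ge d^2$; then $\tS/b$, respectively $\tL/b$, diverges. For $n\ge\sqrt d$, the middle LR term of Theorem~\ref{thm:priv} is the geometric mean of the other two.
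\end{proof}

\section{Discussion}

Together with the results for $n=1$, the two theorems settle the testing problem of \cite{V} at every local sample size. By Goldreich's reduction \cite{Gol}, which acts on each observation separately, the upper bounds extend to any known null distribution. We have not treated $\epsilon>1$, interactive protocols, or a limited supply of shared randomness. It would be interesting to know whether interaction allows $\tS$ to be replaced by $\tL$ in the SR rate.

\begin{thebibliography}{99}\small
\bibitem{ACFST} J. Acharya, C. Canonne, C. Freitag, Z. Sun, H. Tyagi. Inference under information constraints III. \emph{IEEE J. Sel. Areas Inf. Theory}, 2021.
\bibitem{ACLST} J. Acharya, C. Canonne, Y. Liu, Z. Sun, H. Tyagi. Distributed estimation with multiple samples per user: sharp rates and phase transition. \emph{NeurIPS}, 2021.
\bibitem{ACLST2} J. Acharya, C. Canonne, Y. Liu, Z. Sun, H. Tyagi. Interactive inference under information constraints. arXiv:2007.10976.
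\bibitem{ACT} J. Acharya, C. Canonne, H. Tyagi. Inference under information constraints I and II. \emph{IEEE Trans. Inf. Theory}, 2020.
\bibitem{AJM} K. Amin, M. Joseph, J. Mao. Pan-private uniformity testing. \emph{COLT}, 2020.
\bibitem{ALPC} E. Aras, K.-Y. Lee, A. Pananjady, T. Courtade. A family of Bayesian Cram\'er--Rao bounds, and inequalities for log-concave priors. \emph{ISIT}, 2019.
\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem{BHO} L. Barnes, Y. Han, A. \"Ozg\"ur. Lower bounds for learning distributions under communication constraints via Fisher information. \emph{JMLR}, 2020.
\bibitem{BNS} M. Bun, J. Nelson, U. Stemmer. Heavy hitters and the structure of local privacy. \emph{PODS}, 2018.
\bibitem{CCV} T. Cai, A. Chakraborty, L. Vuursteen. Federated nonparametric hypothesis testing with differential privacy constraints. Preprint, 2024.
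\bibitem{CGS} C. Canonne, A. Gentle, V. Singhal. Uniformity testing under user-level local privacy. arXiv:2510.18379.
\bibitem{CN} C. Canonne, Nimitt. Distributed Gaussian mean testing under communication constraints: messages, samples, and coins. arXiv:2605.29426.
\bibitem{DGKR} I. Diakonikolas, T. Gouleakis, D. Kane, S. Rao. Communication and memory efficient testing of discrete distributions. \emph{COLT}, 2019.
\bibitem{DGPP} I. Diakonikolas, T. Gouleakis, J. Peebles, E. Price. Sample-optimal identity testing with high probability. \emph{ICALP}, 2018.
\bibitem{FMO} O. Fischer, U. Meir, R. Oshman. Distributed uniformity testing. \emph{PODC}, 2018.
\bibitem{Gol} O. Goldreich. The uniform distribution is complete with respect to testing identity to a fixed distribution. \emph{ECCC}, 2016.
\bibitem{Harge} G. Harg\'e. A convex/log-concave correlation inequality for Gaussian measure and an application to abstract Wiener spaces. \emph{Probab. Theory Relat. Fields}, 2004.
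\bibitem{KS} M. Kearns, L. Saul. Large deviation methods for approximate probabilistic inference. \emph{UAI}, 1998.
\bibitem{LN} R. Lidl, H. Niederreiter. \emph{Finite Fields}. Cambridge University Press, 1997.
\bibitem{Meir} U. Meir. Comparison graphs: a unified method for uniformity testing. \emph{ITCS}, 2021.
\bibitem{MMO} U. Meir, D. Minzer, R. Oshman. Can distributed uniformity testing be local? \emph{PODC}, 2019.
\bibitem{OD} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{Rin} Y. Rinott. Multivariate majorization and rearrangement inequalities with some applications to probability and statistics. \emph{Israel J. Math.}, 1973.
\bibitem{Sid} Z. \v Sid\'ak. Rectangular confidence regions for the means of multivariate normal distributions. \emph{JASA}, 1967.
\bibitem{Str} V. Strassen. The existence of probability measures with given marginals. \emph{Ann. Math. Statist.}, 1965.
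\bibitem{SVZ} B. Szab\'o, L. Vuursteen, H. van Zanten. Optimal high-dimensional and nonparametric distributed testing under communication constraints. \emph{Ann. Statist.}, 2023.
\bibitem{V} L. Vuursteen. Optimal private and communication constraint distributed goodness-of-fit testing for discrete distributions in the large sample regime. \emph{NeurIPS}, 2024. arXiv:2411.01275.
\end{thebibliography}

\appendix

\section{Proofs of the lower bounds}

We first reduce to $\delta=0$, in the spirit of \cite{BNS}. Fix an input $x_0$. Clip the density of $K(\cdot|x)$ to lie between $e^{-\epsilon}$ and $e^\epsilon$ times that of $K(\cdot|x_0)$, and normalize. Clipping changes the density by at most $2\delta$ in $L^1$. The resulting kernel is therefore $(4\epsilon,0)$-private and within $2\delta$ of $K(\cdot|x)$ in total variation. The risk changes by at most $4m\delta$, so below ``private'' means $(4\epsilon,0)$-private.

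To treat both constraints at once, put
\[
(\omega,\tau_1,\tau_2)=(1,\tL,\tS)\ \text{ (bandwidth)},\qquad(\omega,\tau_1,\tau_2)=(\epsilon^2,\epsilon^2,\epsilon^4)\ \text{ (privacy)},
\]
and $M=m\omega\ge1$. In the SR case we condition on $U$. The prior will not depend on $U$, and all bounds will be uniform in it.

\subsection{The information in one transcript}

Let $N\in\mathbb Z^d$ be the vector of counts of a server with transcript $Y$, and let
\[
H(q)=\lambda^{-1}\Cov_q\big(\E_q[N|Y]\big).
\]

\begin{lemma}\label{lem:H}
If $1/2\le dq_i\le3/2$ for all $i$, then $\|H(q)\|\lesssim\omega$, $\Tr H(q)\lesssim\tau_1$ and $\|H(q)\|_F^2\lesssim\tau_2$. For a private kernel, moreover, $\|\E_0[F|Y]\|_{L^2}\lesssim\epsilon\|F\|_{L^1}$ whenever $\E_0F(X)=0$.
\end{lemma}

\begin{proof}
We have $\Cov N\preceq\frac32\lambda I$. For a private kernel, the density $r(y|x)$ of $K(\cdot|x)$ with respect to the law of $Y$ satisfies $|r-1|\lesssim\epsilon$. For centred $F$ we have $\E[F|Y=y]=\E[F(X)(r(y|X)-1)]$. This gives the last claim. Applied to linear functions of $N$, it also gives $\|\E[N|Y]-\E N\|_2^2\lesssim\lambda\epsilon^2$. Hence $\Tr H\lesssim\epsilon^2$, which implies the other two bounds.

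Now let the bandwidth be $b$. Then $\|H\|\le3/2$ and $H$ has rank at most $d\wedge2^b$. It remains to prove the bounds by the third terms of $\tL$ and $\tS$.

Give the server a $\Poi(n)$ number of observations. Let it apply its kernel to the first $n$ of them, and send a blank if there are too few. With probability at least $1/2$ there is no blank, and then the conditional mean of the counts is the original one plus a constant vector. By the law of total covariance, the new matrix dominates $H/2$. So we may assume that the $N_i\sim\Poi(\lambda_i)$ are independent, with $\lambda_i\asymp\lambda$, and that $Y$ takes at most $2^b+1$ values.

Put $\ell(y)=\log(1/\P(Y=y))$. The conditional law of $N$ given $Y=y$ has relative entropy at most $\ell(y)$ with respect to the law of $N$. Also $\E\ell(Y)\lesssim b$ and $\E\ell(Y)^2\lesssim b^2$, because $\P(\ell(Y)>\log(2^b+1)+x)\le e^{-x}$.

\emph{Trace.} Let $v_i=\E[N_i|Y]-\lambda_i$ and $\Lambda_i=\lambda_ih(v_i/\lambda_i)$. This is the Cram\'er transform of $N_i$ evaluated at $\E[N_i|Y]$. The variational formula for relative entropy, with linear test functions, gives $\sum_i\Lambda_i\le\ell(Y)$. By \eqref{eq:h},
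\[
\Tr H\lesssim\sum_i\E\big[\Lambda_i\kappa(\Lambda_i/\lambda)\big]\lesssim\kappa(u/\lambda)\Big(b+\frac1u\sum_i\E\big[\Lambda_i^2\one_{\Lambda_i>4u}\big]\Big).
\]
If $u=b$, the last sum is at most $\E\ell(Y)^2\lesssim bu$. Otherwise $u=\log(e+d/b)$. Chernoff's bound gives $\P(\lambda_ih(N_i/\lambda_i-1)>x)\le2e^{-x}$, so $\E e^{\Lambda_i/2}\le3$ by Jensen's inequality. The sum is then at most $Cde^{-u}\le Cb$. In both cases $\Tr H\lesssim b\kappa(u/\lambda)$.

\emph{Frobenius norm.} For $\psi=(\psi_i(N_i))_{i\le d}$, let $\Gamma(\psi)=\Cov(\E[\psi|Y])$. The map $\psi\mapsto\|\Gamma(\psi)\|_F^{1/2}$ is subadditive, since it is the Schatten $4$-norm of the operator $a\mapsto\langle a,\E[\psi|Y]-\E\psi\rangle$. Suppose that each coordinate of $\psi$ has variance at most $p$ and sub-Gaussian variance proxy $\varsigma^2$. Then $\|\Gamma\|\le p$, and the variational formula gives $\Tr\Gamma\le2\varsigma^2\E\ell(Y)$. Thus $\|\Gamma\|_F^2\lesssim p\varsigma^2b$.

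If $\lambda\le1$, write $N_i=\sum_{t\ge1}\one\{N_i\ge t\}$. The $t$-th term has mean at most $(3\lambda/2)^t/t!$. A Bernoulli$(p)$ variable has variance proxy $O(1/\log(e/p))$ \cite{KS}, which here is $O(1/\log(1+1/\lambda))$. Summing fourth roots over $t$ gives $\lambda^2\|H\|_F^2\lesssim\lambda b/\log(1+1/\lambda)$.

If $\lambda>1$, write $(N_i-\lambda_i)/\sqrt\lambda$ as the sum over $t\in\mathbb Z$ of the centred versions of $1\wedge((N_i-\lambda_i)/\sqrt\lambda-t)^+$. These are bounded and have variance at most $Ce^{-c|t|}$. Summing fourth roots gives $\|H\|_F^2\lesssim b$.
\end{proof}

\subsection{The prior}

Let $H_j=H(q_0)$ for server $j$, and $\bar H=\sum_jH_j$. For $A\subset[d]$, let $\Pi_A$ be the orthogonal projection onto the vectors that are supported on $A$ and sum to zero. In the SR case put $A=[d]$, $P=0$ and $k=0$.

In the LR case put $k=d/8$ (bandwidth) or $k=(\sqrt M\wedge d)/8$ (privacy). Let $t_0=Cm\tau_1\ge\Tr\bar H$ and $A=\{i:\bar H_{ii}\le4t_0/d\}$, so that $|A|\ge3d/4$. Let $P$ be the spectral projection of $\Pi_A\bar H\Pi_A$ for the eigenvalues above $t_0/k$. Then $P$ has rank at most $k$, and $P\preceq(k/t_0)\Pi_A\bar H\Pi_A$. For $i\in A$, the vector $\Pi_Ae_i$ is $e_i$ minus the average of the $e_{i'}$, $i'\in A$. It follows that $P_{ii}\le16k/d$.

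In both cases let $\Pi=\Pi_A-P$, a projection of rank at least $d/8$. In the LR case,
\begin{equation}\label{eq:PiH}
\|\Pi\bar H\Pi\|\lesssim m\tau_1/k .
\end{equation}
For a small constant $c_0\le1/64$, put
\[
s^2=c_0(\rho_*^2\wedge1),\qquad\eta=ns^2/d,\qquad\theta=s\Pi z,\qquad q^z=(\one+\theta)/d .
\]
Let $\pi_0$ be the standard Gaussian measure conditioned on $[-1,1]^d$. The prior $\pi$ of $z$ is $\pi_0$ conditioned on $\|\theta\|_\infty\le1/2$. (For $R<3$, replace $1/2$ by $(R-1)/(R+1)$ and decrease $c_0$.) It has the following properties.

\smallskip\noindent(P1) \emph{Separation.} \v Sid\'ak's inequality \cite{Sid} says that the Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. So the support of $\pi$ has Gaussian measure at least $4^{-d}$. The lower tail bound for a chi-squared variable gives $\pi(\|\Pi z\|_2^2\le\zeta d/8)\le4^d(e\zeta)^{d/16}$ for $\zeta<1/e$. Moreover $\|\Pi z\|_1\ge\langle\Pi z,z\rangle=\|\Pi z\|_2^2$. Hence $\|q^z-q_0\|_1\ge cs$ with probability at least $1-\alpha/2$, where $c$ does not depend on $c_0$.

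\smallskip\noindent(P2) \emph{Log-concavity.} The prior is a standard Gaussian measure conditioned on a symmetric convex set. It therefore satisfies $\operatorname{Ent}_\pi(F)\le\frac12\int\|\nabla F\|_2^2/F\,d\pi$, and consequently $\|\int z\,d\nu\|_2^2\le2\,\mathrm{KL}(\nu\|\pi)$ for every probability measure $\nu$ \cite{BGL}. By Harg\'e's theorem \cite{Harge}, $\int F\,d\pi\le\E F(G)$ for all convex $F$, where $G\sim N(0,I_d)$. By Strassen's theorem \cite{Str}, there is then a coupling with $\E[G|z]=z$.

\smallskip\noindent(P3) \emph{Product structure.} In the SR case $\pi=\pi_0$, because $s\|\Pi_Az\|_\infty\le1/4$. In the private LR case $\pi\le2\pi_0$. Indeed, there $s^2k/d\le c_0(k/d\wedge k^{-1/2})\le c_0d^{-1/3}$. Hoeffding's inequality gives $\pi_0(s\|Pz\|_\infty>1/4)\le2d\exp(-d/(512s^2k))$, which is at most $1/2$ for small $c_0$.

\smallskip
We also have $\eta\sqrt d\le c_0$. This follows from $s^2\le c_0$ if $n\le\sqrt d$, and from the last term of $\rho_*^2$ otherwise.

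\subsection{The nonlinear part of the likelihood}

Write
\[
L_z(x)=\prod_{a\le n}(1+\theta_{x_a})=1+\sum_{a\le n}\theta_{x_a}+R_z(x).
\]
Norms of functions of $x$ are taken under the null, and $p'=p/(p-1)$.

\begin{lemma}\label{lem:rem}
Let $p\ge2$ and $\eta(\sqrt d+p)\le1/4$. Let $f\ge0$ be bounded, with $\|f\|_{L^{p'}(\pi)}\le1$. Then
\[
\Big\|\int R_zf\,d\pi\Big\|_{L^2}\lesssim\eta(\sqrt d+p).
\]
If $\pi\le2\pi_0$, then also $\|\int R_zf\,d\pi\|_{L^1}\lesssim\eta(n+\sqrt k+p)$.
\end{lemma}

\begin{proof}
Let $R^{(r)}$ be the part of $\int R_zf\,d\pi$ of degree $r$ in $\theta$. Since $\sum_i\theta_i=0$, these parts are orthogonal, and
\begin{equation}\label{eq:level}
\|R^{(r)}\|_{L^2}^2=\binom nr\Big(\frac{s^2}d\Big)^r\Big\|\int(\Pi z)^{\otimes r}f\,d\pi\Big\|_F^2\le\frac{\eta^r}{r!}\Big\|\int z^{\otimes r}f\,d\pi\Big\|_F^2 .
\end{equation}
For $r_0\in\{2,4\}$, the function $\psi(t)=\sum_{r\ge r_0}t^r/r!$ is convex. The sum of the right side of \eqref{eq:level} over $r\ge r_0$ equals $\E[\psi(\eta\langle z,z'\rangle)f(z)f(z')]$, with $z,z'$ independent. By (P2) and Jensen's inequality, this can only increase if we replace $z$ by $G$ and $f$ by $\tilde f(G)=\E[f(z)|G]$. Note that $\|\tilde f\|_{L^{p'}}\le1$.

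Let $\mathsf H_t$ be the Hermite tensor of order $t$. Gaussian hypercontractivity \cite{OD} and H\"older's inequality give $\|\E[\mathsf H_t(G)\tilde f(G)]\|_F\le\sqrt{t!}\,p^{t/2}$. We use the expansion
\[
G^{\otimes r}=\sum_j\frac{r!}{2^jj!(r-2j)!}\operatorname{Sym}\big(I^{\otimes j}\otimes\mathsf H_{r-2j}(G)\big)
\]
and the inequality $(2j)!\le4^jj!^2$ to obtain
\[
\|\E[G^{\otimes r}\tilde f(G)]\|_F\le\sqrt{r!}\sum_j\binom r{2j}d^{j/2}p^{(r-2j)/2}\le\sqrt{r!}\,(d^{1/4}+p^{1/2})^r .
\]
Summing a geometric series gives
\begin{equation}\label{eq:tail}
\Big\|\sum_{r\ge r_0}R^{(r)}\Big\|_{L^2}\lesssim\big(\eta(\sqrt d+p)\big)^{r_0/2}.
\end{equation}
The case $r_0=2$ is the first claim.

For the second claim, note that $\eta d\le n$ and $\eta p\le1$. So \eqref{eq:tail} with $r_0=4$ is $O(\eta(n+p))$, and only $r=2,3$ remain. Under $\pi_0$ the $z_i$ are independent, symmetric and bounded by one. Condition on their absolute values and apply Bonami's inequality \cite{OD}. This shows that a multilinear form of degree $r\le3$, with coefficient vector of unit length, has $L^p(\pi_0)$ norm $O(p^{r/2})$. The same bound holds in $L^p(\pi)$. By duality, the entries of $\int z^{\otimes r}f\,d\pi$ with distinct indices have Frobenius norm $O(p^{r/2})$.

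For $r=3$, the remaining entries have squared norm at most $3\sum_i\|\int z\,z_i^2f\,d\pi\|_2^2\lesssim dp$, by the case $r=1$ applied to $z_i^2f$. Thus \eqref{eq:level} gives
\[
\|R^{(3)}\|_{L^2}\lesssim\eta^{3/2}\big(p^{3/2}+\sqrt{dp}\big)\lesssim\eta(n+p).
\]

For $r=2$, we have $R^{(2)}=s^2\sum_{a<a'}(\Pi\Sigma\Pi)_{x_ax_{a'}}$ with $\Sigma=\int zz^\top f\,d\pi$. The diagonal of $\Sigma$ lies in $[0,1]$, and its off-diagonal part has Frobenius norm $O(p)$. The matrix $\Pi$ is a coordinate projection minus a projection of rank at most $k+1$. Hence $\Pi\Sigma\Pi=D+E$, where $D$ is diagonal with entries in $[0,1]$ and $\|E\|_F\lesssim p+\sqrt k$.

Multiply on both sides by $\Pi_{[d]}$, which leaves $\Pi\Sigma\Pi$ unchanged. The entries of $\Pi_{[d]}D\Pi_{[d]}$ have mean absolute value at most $4/d$, so this part contributes at most $2n\eta$ in $L^1$. The other part is a degenerate $U$-statistic with $L^2$ norm at most $\eta\|E\|_F$.
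\end{proof}

Put $\beta=\sqrt d$ under a bandwidth constraint, and $\beta=(n\wedge\sqrt d)+\sqrt k$ under privacy. Lemmas~\ref{lem:H} and~\ref{lem:rem} and (P3) show that, for every bounded $f\ge0$ and every $p$ as in Lemma~\ref{lem:rem},
\begin{equation}\label{eq:holder}
\Big\|\E_0\Big[\int R_zf\,d\pi\,\Big|\,Y^{(j)}\Big]\Big\|_{L^2}\lesssim\sqrt\omega\,\eta(\beta+p)\,\|f\|_{L^{p'}(\pi)} .
\end{equation}
We need a version in terms of entropy. Let $0\le g\le e^{1/(16\eta)}$ and $\int g\,d\pi\le1$. Split $g$ into the layers on which $g\le e^2$ and $e^{2^{l-1}}<g\le e^{2^l}$ for $l\ge2$. Let $w_l$ be the integral of layer $l\ge1$, and take $p=2^l$ for it. This $p$ is admissible for every nonempty layer. The layer has $L^{p'}$ norm at most $e\,w_l^{1-1/p}\lesssim w_l+e^{-p}$. Summing \eqref{eq:holder} over the layers gives
\begin{equation}\label{eq:ent}
\Big\|\E_0\Big[\int R_zg\,d\pi\,\Big|\,Y^{(j)}\Big]\Big\|_{L^2}\lesssim\sqrt\omega\,\eta\Big(\beta+\int g\log_+g\,d\pi\Big).
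\end{equation}

\subsection{Revealing the transcripts one at a time}

Let $\P$ be the joint law of $z\sim\pi$ and the transcripts $Y=(Y^{(1)},\dots,Y^{(m)})$ generated under $q^z$. Let $\mathcal I$ be the mutual information between $z$ and $Y$. Define
\[
Z_j(z)=\prod_{i\le j}\E_0[L_z|Y^{(i)}],\qquad\bar Z_j=\int Z_j\,d\pi,\qquad f_j=\frac{Z_j}{\bar Z_j},\qquad\mu_j=\int zf_j\,d\pi .
\]
Thus $f_j$ is the posterior density after $j$ transcripts, and $\mu_j$ is the posterior mean. Put $\mathcal L=\eta\,\E[\mu_m^\top\Pi\bar H\Pi\mu_m]$.

\begin{lemma}\label{lem:stop}
For every $\Delta\ge\mathcal I+1$,
\[
\|\P^Y-\P_0^Y\|_{\mathrm{TV}}\le C\sqrt{\mathcal E}+\frac{\mathcal I+1}\Delta,\qquad\text{where }\ \mathcal E=\mathcal L+M\eta^2(\beta+\Delta)^2 .
\]
\end{lemma}

\begin{proof}
Let $D_j=\int f_j\log_+f_j\,d\pi$. This is a $\P$-submartingale with $\E D_m\le\mathcal I+1$. In the filtration that also contains $z$, the process $1/f_j(z)$ is a $\P$-martingale. So $\log_+f_j(z)$ is a submartingale, with final mean $\E D_m$.

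Let $\nu=\nu(z,Y)$ be the first $j$ with $\log f_j(z)>1/(16\eta)$. Let $\sigma$ be the first $j$ with $\bar Z_j>2$ or $D_j>\Delta$, and $\sigma=m$ if there is none. Doob's inequality gives
\begin{equation}\label{eq:doob}
\P(\nu\le m)\le16\eta\Delta,\qquad\P\big(\max_jD_j>\Delta\big)\le(\mathcal I+1)/\Delta .
\end{equation}
Put $\tilde Z=\int Z_{\nu\wedge\sigma}\,d\pi$ and $g_j=f_j\one_{\nu>j}$. Then
\[
\tilde Z-1=\sum_{j<m}\one_{\sigma>j}\,\bar Z_j\int g_j(z)\,\E_0[L_z-1|Y^{(j+1)}]\,d\pi(z),
\]
and the terms are martingale differences under $\P_0$.

On $\{\sigma>j\}$ we have $\bar Z_j^2\le2\bar Z_j$, and $\bar Z_j$ is the density of the first $j$ transcripts under $\P$. Split $L_z-1$ into its linear part and $R_z$, and apply \eqref{eq:ent} to $g_j$. With $\mu_j'=\int zf_j\one_{\nu\le j}\,d\pi$, this gives
\[
\E_0(\tilde Z-1)^2\lesssim\sum_{j<m}\E\Big[\one_{\sigma>j}\Big(\eta\,\mu_j^\top\Pi H_{j+1}\Pi\mu_j+\eta\omega\|\mu_j'\|_2^2+\omega\eta^2(\beta+\Delta)^2\Big)\Big].
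\]
Since $\mu_j$ is a $\P$-martingale, the first terms sum to at most $\mathcal L$.

For the second terms, let $a_j=\int f_j\one_{\nu\le j}\,d\pi$. Apply (P2) to the probability density $f_j\one_{\nu\le j}/a_j$ to get
\[
\|\mu_j'\|_2^2\le2a_j\big(D_j+a_j\log(1/a_j)\big)\le4\Delta a_j\quad\text{on }\{\sigma>j\}.
\]
By \eqref{eq:doob}, $\E a_j\le16\eta\Delta$. Hence $\E_0(\tilde Z-1)^2\lesssim\mathcal E$.

Next,
\[
\E_0|\tilde Z-\bar Z_\sigma|\le\int\E_0[(Z_\nu+Z_\sigma)\one_{\nu<\sigma}]\,d\pi\le2\P(\nu\le m)\lesssim\sqrt{\mathcal E}.
\]
So $e_0=\E_0|\bar Z_\sigma-1|\lesssim\sqrt{\mathcal E}$. For any event $B$ determined by $Y$ we have $\P(B)-\P_0(B)\le e_0+\P(\sigma<m)$. Finally, $\P(\bar Z_\sigma>2)=\E_0[\bar Z_\sigma\one\{\bar Z_\sigma>2\}]\le2e_0$. Together with \eqref{eq:doob}, this proves the lemma.
\end{proof}

\subsection{Completing the lower bounds}

The score of one sample with respect to $z$ is $s\Pi(N_i/(1+\theta_i))_i$. The Fisher information matrix of $Y$ is therefore
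\[
\mathcal J(z)=\eta\sum_j\Pi D_zH_j(q^z)D_z\Pi,\qquad D_z=\diag(1+\theta)^{-1},
\]
where $H_j(q)$ is the matrix $H(q)$ of server $j$. Lemma~\ref{lem:H} gives $\Tr\mathcal J\lesssim m\eta\tau_1$ and $\|\mathcal J\|_F\lesssim m\eta\sqrt{\tau_2}$. Apply the log-Sobolev inequality to $Z_m$ and integrate over $\P_0$:
\[
\mathcal I\le\tfrac12\int\Tr\mathcal J\,d\pi\lesssim m\eta\big(\tau_1\wedge\sqrt{d\tau_2}\big).
\]

In the LR case, $\E\|\mu_m\|_2^2\le2\mathcal I$ by (P2). So \eqref{eq:PiH} gives $\mathcal L\lesssim(m\eta\tau_1)^2/k$.

In the SR case $\pi=\pi_0$. Integration by parts gives $\int z_iF\,d\pi=\int(1-e^{(z_i^2-1)/2})\,\partial_iF\,d\pi$ for smooth $F$. Thus $\mu_m=\E[S_z\nabla\log Z_m(z)\,|\,Y]$ for a diagonal matrix $0\preceq S_z\preceq I$. By Jensen's inequality, $\E[\mu_m\mu_m^\top]\preceq\int S_z\mathcal J(z)S_z\,d\pi$. The Cauchy--Schwarz inequality for the Frobenius norm then gives $\mathcal L\lesssim(m\eta)^2\tau_2$.

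The definition of $\rho_*$ gives the following bounds in the four cases. The last column defines $\Delta_0\ge1$.
\[
\begin{array}{l|l|l|l}
\text{bandwidth, SR}&m\eta\sqrt{\tS}\le c_0&m\eta^2d\le c_0^2&\Delta_0=\sqrt d\\
\text{bandwidth, LR}&m\eta\tL\le c_0\sqrt d&m\eta^2d\le c_0^2&\Delta_0=\sqrt d\\
\text{privacy, SR}&M\eta\le c_0&M\eta^2(n^2\wedge d)\le c_0^2&\Delta_0=1\\
\text{privacy, LR}&M\eta\le c_0\sqrt{8k}&M\eta^2\big((n^2\wedge d)\vee\sqrt M\big)\le c_0^2&\Delta_0=\sqrt{8k}
\end{array}
\]
In each case $\mathcal I\lesssim c_0\Delta_0$, $\mathcal L\lesssim c_0^2$ and $M\eta^2(\beta+\Delta_0)^2\lesssim c_0^2$. Take $\Delta=16\Delta_0/\alpha$ and then $c_0$ small. Lemma~\ref{lem:stop} bounds the total variation distance by $\alpha/4$. With (P1) and $4m\delta\le\alpha/4$, the risk at separation $cs$ is at least $1-\alpha$. This proves the lower bounds in both theorems.\qed

\section{Proofs of the upper bounds}

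We may assume $\rho\le2$. We may also assume that $d$ is a power of two. Otherwise let $d'<2d$ be the next power of two, and replace each observation, with probability $1-d/d'$, by a uniform element of $[d']\setminus[d]$. This changes the separation and the rates only by constant factors.

Write $\theta=dq-\one$ and $\chi^2=\|\theta\|_2^2/d\ge\|q-q_0\|_1^2$. A test \emph{detects} a set of alternatives if both of its errors are below a prescribed small constant. We combine boundedly many tests by running them on disjoint groups of servers and rejecting if any of them rejects.

To \emph{release} a statistic $\phi\in[-1,1]$ means to send a random sign with mean $\phi\tanh(\epsilon/2)$. This is $(\epsilon,0)$-private, and it gives an unbiased estimate of $\E\phi$ with variance $O(\epsilon^{-2})$. By Chebyshev's inequality, $m$ servers detect a shift of $C/\sqrt M$ in $\E\phi$.

\subsection{Basic tests}

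\begin{lemma}\label{lem:quad}
Suppose that we observe $2r$ independent copies of $W\in\R^k$, with mean $\mu$ and $\Cov W\preceq C\diag(p+|\mu_i|)$, and that $\mu=0$ under the null. Then $\|\mu\|_2^2\ge C'(p\sqrt k/r+1/r^2)$ can be detected.
\end{lemma}

\begin{proof}
The inner product of the two half-sample means has expectation $\|\mu\|_2^2$. Its variance is at most a constant times $(kp^2+\|\mu\|_2^2)/r^2+(p+\|\mu\|_2)\|\mu\|_2^2/r$. Apply Chebyshev's inequality.
\end{proof}

\begin{lemma}\label{lem:agg}
Let $\xi_1,\dots,\xi_J$ be independent signs with means $\mu_a$. Let $\Phi(\xi)$ be $\sum_a\xi_a/(4\sqrt J)$ clipped to $[-1,1]$. Then $\E\Phi=0$ if $\mu=0$, and in general
\[
\E\Phi\ge\frac18\Big(1\wedge\frac{\sum_a\mu_a^+}{\sqrt J}\Big)-\frac{\sum_a\mu_a^-}{4\sqrt J}.
\]
In particular, if all the means equal $\mu_1$, then $|\E\Phi|\ge\frac18(1\wedge\sqrt J|\mu_1|)$.
\end{lemma}

\begin{proof}
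As a function of $\mu$, the mean $\E\Phi$ is odd, and its partial derivatives lie in $[0,1/(4\sqrt J)]$. If $\|\mu\|_1\le\sqrt J$, the sum of any $J-1$ of the signs lies in $[-3\sqrt J,3\sqrt J]$ with probability at least $3/4$. The derivatives are then at least $1/(8\sqrt J)$. Integrate from $0$ to $\mu^+$, and then from $\mu^+$ to $\mu$.
\end{proof}

\begin{lemma}\label{lem:coll}
Let $V=\sum_{a<a'}\one\{x_a=x_{a'}\}$, $\phi=\one\{V>\E_0V\}$ and $\sigma=n/\sqrt d$. Then $\E_0\phi\le1\wedge\sigma^2$. If $\|q-q_0\|_1\ge\rho$, then
\[
\E_q\phi-\E_0\phi\gtrsim(1\wedge\sigma)(1\wedge\rho^2\sigma).
\]
\end{lemma}

\begin{proof}
The first claim follows from $\P_0(V\ge1)\le\E_0V$. For the second we reduce to a two-valued alternative, as in \cite{DGPP}. Since $\phi$ is a Schur-convex function of the counts, $\E_q\phi$ is Schur-convex in $q$ \cite{Rin}. The excess mass of the $j$ largest entries of $q$ is concave in $j$, so at $j=d/2$ it is at least $\rho/4$. Hence $q$ majorizes the distribution with $\theta=t(z,-z)$, for any $z\in\{\pm1\}^{d/2}$ and $t\le\rho/2$. Take $t^2=(\rho^2/4)\wedge(c/\sigma)$.

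By symmetry, the mean of $\phi$ under this distribution is $\E_0[\phi\bar L]$, where $\bar L$ is the likelihood ratio averaged over uniform $z$. Only even degrees in $t$ occur in $\bar L$. After averaging over relabellings of $[d]$, the quadratic term contributes
\[
t^2\tfrac d{d-1}\Cov_0(\phi,V)=t^2\tfrac d{2(d-1)}\E_0|V-\E_0V| .
\]
Now $\operatorname{Var}_0V\asymp\sigma^2$. In the fourth central moment, only four-edge multigraphs without a vertex of degree one contribute. These are a quadruple edge, two double edges, a triangle with one double edge, and a four-cycle. Their total is
\[
O(n^2/d+n^4/d^2+n^3/d^2+n^4/d^3)=O(\sigma^2+\sigma^4).
\]
H\"older's inequality gives $\E_0|V-\E_0V|\gtrsim\sigma(1\wedge\sigma)$.

The terms of degree at least four in $\bar L$ have squared $L^2$ norm
\[
\sum_{r\ge4}\binom nrt^{2r}\,\E\big(2\langle z,z'\rangle/d\big)^r\le\sum_{j\ge2}\frac{(t^2\sigma)^{2j}}{j!}\lesssim(t^2\sigma)^4,
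\]
by comparison with Gaussian moments. So they contribute at most $C(1\wedge\sigma)(t^2\sigma)^2$ in absolute value. For small $c$ this is less than half of the quadratic contribution.
\end{proof}

These lemmas give four tests with one-bit transcripts. We assume that $m$, or $M$ for the private tests, exceeds a large constant; (T1) needs only one server.

\smallskip\noindent(T1) \emph{One server detects $\chi^2\ge C(\sqrt d/n+d/n^2)$.} Apply Lemma~\ref{lem:quad} to $W=e_x-q_0$ with $p=1/d$.

\smallskip\noindent(T2) \emph{Collisions detect $\rho^2\ge C\sqrt d/(n\sqrt m)$, and privately $\rho^2\ge Cd/(n\sqrt M(n\wedge\sqrt d))$.} Each server sends, or releases, the bit $\phi$ of Lemma~\ref{lem:coll}. In the first case a binomial test needs only $m(1\wedge\rho^2\sigma)^2\ge C$, because $\E_0\phi$ and the guaranteed shift are both $O(1\wedge\sigma^2)$.

\smallskip\noindent(T3) \emph{With shared randomness, $\chi^2\ge Cd/(nM)$ is detected privately.} Draw a shared uniform $z\in\{\pm1\}^d$, with average $\bar z$. Each server turns each observation $x$ into a sign with mean $(z_x-\bar z)/2$, and releases $\Phi$ of these signs. The signs have mean $\langle\theta,z\rangle/(2d)$. By the Paley--Zygmund inequality, its square is at least $c\chi^2/d$ with probability at least $c$. Apply Lemma~\ref{lem:agg}, and repeat a constant number of times.

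\smallskip\noindent(T4) \emph{If $M\ge d^2$, then $\chi^2\ge Cd^{3/2}/(nM)$ is detected privately.} Identify $[d]$ with a vector space over $\mathbb F_2$, and divide the servers among its $d-1$ nontrivial characters. Each server releases $\Phi$ of the $n$ values of its character. By Parseval's identity and Lemma~\ref{lem:agg}, the vector of means satisfies $\|\mu\|_2^2\gtrsim1\wedge n\chi^2$. Lemma~\ref{lem:quad}, with $p=\epsilon^{-2}$ and $r\asymp m/d$, detects $\|\mu\|_2^2\ge Cd^{3/2}/M$. This suffices because $d^{3/2}/M\le M^{-1/4}$ is small.

\subsection{The upper bounds of Theorem~\ref{thm:priv}}

Tests (T2) and (T3) give the SR rate. For LR, (T4) attains the smallest term if $M\ge d^2$, and (T2) does so if $M\le n^4\wedge d^2$. It remains to treat
\[
n^4<M<d^2,\qquad4\ge\rho^2\ge C_1d/(nM^{3/4}),
\]
with $C_1$ large.

Let $J$ be the largest power of two with $J\le n/2$, and let $k$ be the largest power of two with $kJ\le\sqrt M$. Divide $[d]$ into $J$ blocks of size $D=d/J$. Then $k\ge\sqrt M/n\ge M^{1/4}$ and $\rho^2\ge C_1D/(4M^{3/4})$, so $D\le k^3$.

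Identify each block with an additive subgroup of $\mathbb F_k^3$ of size $D$. For $t\in\mathbb F_k$, define
\[
\psi_t(x)=(-1)^{\operatorname{tr}(x_1t+x_2t^3+x_3t^5)},\qquad\Psi(x)=\one_{x\ne0}\sum_t\psi_t(x).
\]
Weil's bound \cite[Theorem 5.38]{LN} states that an additive character sum over $\mathbb F_k$ of a polynomial of odd degree $g$ has modulus at most $(g-1)\sqrt k$. Hence $|\Psi|\le4\sqrt k$. Let $\bar\Psi$ be the average of $\Psi$ over the subgroup.

For a block $B$, let $q_B$ be the conditional distribution on $B$, and let $\chi_B^2$ be its chi-squared divergence from the uniform distribution on $B$. Put $F_B=\sum_t(\E_{q_B}\psi_t)^2$, where the sum is over those $t$ for which $\psi_t$ is nontrivial on the subgroup. For independent $x,y\sim q_B$, we have $\P(x=y)=(1+\chi_B^2)/D$, and therefore
\begin{equation}\label{eq:dich}
\bar\Psi-\E\Psi(x+y)=\frac kD\chi_B^2-F_B .
\end{equation}
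Each server forms two disjoint halves of $\lfloor n/2\rfloor\ge J$ observations. Let $x_B$ and $y_B$ be the first observations in $B$ in the two halves, if they exist. Let $w_B$ be the probability that a given half meets $B$. We run three tests.

\emph{Block masses.} Since $\rho^2\ge C_1/\sqrt M$, test (T2) applied to the block labels detects $\sum_B|q(B)-1/J|\ge\rho/10$. (If $J=1$ this sum is zero.) Suppose that the sum is smaller, and let $\mathcal G=\{B:q(B)\ge1/(2J)\}$. For $B\notin\mathcal G$ we have $2/J\le4|q(B)-1/J|$. The triangle inequality therefore gives
\[
\rho\le5\sum_B|q(B)-1/J|+\frac1J\sum_{B\in\mathcal G}\chi_B,\qquad\text{so}\qquad\sum_{B\in\mathcal G}\chi_B^2\ge\frac{J\rho^2}4 .
\]
Also $w_B\ge1/3$ for $B\in\mathcal G$.

\emph{The chosen frequencies.} Divide the servers among the at most $\sqrt M$ pairs $(B,t)$ with $\psi_t$ nontrivial. Each releases $\psi_t(x_B)$, or $0$ if $x_B$ does not exist. Lemma~\ref{lem:quad} detects $\sum_Bw_B^2F_B\ge C_2M^{-1/4}$, where $C_2$ does not depend on $C_1$. Suppose that this sum is smaller too.

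\emph{Avoidance of these frequencies.} Let $O_B$ indicate that both $x_B$ and $y_B$ exist. Each server draws signs $\xi_B$ with means $O_B(\bar\Psi-\Psi(x_B+y_B))/(8\sqrt k)$, and releases $\Phi(\xi)$. Given the block labels of all its observations, the signs are independent. By \eqref{eq:dich} their conditional means are $O_B(a_B-f_B)$, where
\[
a_B=\frac{\sqrt k\,\chi_B^2}{8D},\qquad f_B=\frac{F_B}{8\sqrt k}.
\]
So $\E\Phi=0$ under the null. Under the alternative, Lemma~\ref{lem:agg} and $\E O_B=w_B^2$ give
\[
\E\Phi\ge\frac18\,\E\Big(1\wedge\sum_{B\in\mathcal G}\frac{O_Ba_B}{\sqrt J}\Big)-\frac38\sum_B\frac{w_B^2f_B}{\sqrt J}.
\]
Scale the $a_B$ down, if necessary, so that $\sum_{\mathcal G}a_B\le\sqrt J$. This shows that the expectation on the right is at least $\frac19(1\wedge\sum_{\mathcal G}a_B/\sqrt J)$. Since $kJ\asymp\sqrt M$, we obtain
\[
\E\Phi\ge c\Big(1\wedge\frac{C_1}{\sqrt M}\Big)-\frac{CC_2}{\sqrt M}.
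\]
For $C_1$ and $M$ large, this shift is detected.\qed

\subsection{The upper bounds of Theorem~\ref{thm:band}}

If $m$ is bounded, both rates are of order $\sqrt d/n$, and (T1) suffices. Otherwise (T2) attains the second term of each rate. If $b$ or $d$ is bounded, so are $\tS$ and $\tL$, and (T3) and (T4) with $\epsilon=1$ attain the first terms. (For LR and $m<d^2$, the first term is not needed.) We may therefore assume that $m$, $b$ and $d$ exceed large constants.

\begin{lemma}\label{lem:block}
Fix a constant $A\ge1$. In each of the following cases there are numbers $p,w,k_0$, with $pw^2\le\lambda$, as described.
\begin{enumerate}
\item[(a)] If $\lambda\le1/4$: \ $p=\lambda$, $w=1$ and $k_0\gtrsim\tS$.
\item[(b)] If $1\le v\le u$ and $\lambda\ge e^{-v/16}/4$: \ $e^{-v/2}\lesssim p\le1/4$, $w^2\asymp\lambda v\kappa(v/\lambda)$ and $pk_0\gtrsim b/v$.
\end{enumerate}
For every $S\subset[d]$ of size $k$, a group of $\lceil k/k_0\rceil$ servers with bandwidth $b$ can produce a vector $W\in\R^S$ that satisfies the hypotheses of Lemma~\ref{lem:quad}. Its mean satisfies $\|\mu\|_2^2\gtrsim kp^2w^2\|q-q_0\|_1^2$ whenever
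\begin{equation}\label{eq:good}
\frac1k\sum_{i\in S}\theta_i^-\ge\frac{\|q-q_0\|_1}4\qquad\text{and, in case (b),}\qquad\frac{w^2}k\sum_{i\in S}\theta_i^2\le A .
\end{equation}
\end{lemma}

\begin{proof}
Split $S$ into blocks of a size $s$ chosen below; the last block may be smaller. A server handles $\lfloor b/\log_2(s+1)\rfloor$ blocks, and for each it names one category or sends a blank. Thus $k_0=s\lfloor b/\log_2(s+1)\rfloor$.

(a) Take $s=(2^b-1)\wedge\lfloor d/(2n)\rfloor$, so that $k_0\gtrsim\tS$. The server names its first observation in each block $B$. It names $i\in B$ with probability $r_i=q_ig(q(B))$, where $g(x)=\sum_{a=0}^{n-1}(1-x)^a$. Let $r_i^0\le\lambda$ be this probability under the null, and put $W_i=\one\{i\text{ is named}\}-r_i^0$.

The function $g$ is decreasing, and $|g'|\le n^2/2$. With $x_0=|B|/d\le1/(2n)$ we have $g(x_0)\ge3n/4$. Hence
\[
\sum_{i\in B}(r_i^0-r_i)^+\ge g(x_0)\sum_{i\in B}\frac{\theta_i^-}d-\frac{x_0n^2}2\big(x_0-q(B)\big)^+\ge\frac\lambda2\sum_{i\in B}\theta_i^- .
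\]
Summing over blocks and applying the Cauchy--Schwarz inequality gives the bound on $\|\mu\|_2$.

For the covariance, apply the Efron--Stein inequality to $\sum_ia_iW_i$, deleting one observation at a time. A deletion matters only if it removes the first observation in a block, which is then replaced by the second one or by a blank. The second observation in $B$ equals $i$ with probability at most $r_i$. So the variance is at most $4\sum_ia_i^2r_i\le4\sum_ia_i^2(\lambda+|\mu_i|)$.

(b) Here $n\ge d^{3/4}$, since $v\le\log(e+d)$. The server draws $n'\sim\Poi(n/2)$. It uses $n'$ of its observations if $n'\le n$, and $n'$ artificial uniform observations otherwise. We first analyse the ideal version in which it always has $n'$ true observations. The counts are then independent, with $N_i\sim\Poi(\lambda'(1+\theta_i))$ and $\lambda'=\lambda/2$.

Define $w_*>0$ by $\lambda'h(w_*/\lambda')=v/4+16$. The inequality $h(x)\le x\log(1+x)$ and the assumption on $\lambda$ give $w_*\ge4(1\vee\sqrt{\lambda'})$. Put
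\[
t=\lfloor\lambda'+w_*\rfloor,\qquad w=t-\lambda'\ge\tfrac34w_*,\qquad p=\P(\Poi(\lambda')\ge t).
\]
By \eqref{eq:h}, $w^2\asymp\lambda v\kappa(v/\lambda)$. By Chebyshev's inequality, $p\le\lambda'/w^2\le1/9$. Since $\P(\Poi(t)\ge t)\ge1/2$, data processing gives
\[
\tfrac12\log(1/p)-\log2\le\mathrm{KL}\big(\Poi(t)\,\|\,\Poi(\lambda')\big)=\lambda'h(w/\lambda')\le v/4+16 .
\]
So $p\gtrsim e^{-v/2}$. Take $s=\lfloor1/(4p)\rfloor$. Then $\log_2(s+1)\le0.73v+C\le b$, and $pk_0\gtrsim b/v$.

Let $B_i=\one\{N_i\ge t\}$ and $p_i=\E B_i$. In each block the server names the smallest $i$ with $B_i=1$. This determines
\[
W_i=(B_i-p)\prod_{i'<i}(1-B_{i'}),\qquad\text{with mean}\qquad\mu_i=(p_i-p)Q_i,\quad Q_i=\prod_{i'<i}(1-p_{i'}),
\]
where the products run within the block. Different blocks are independent. Within a block,
\[
\E\Big(\sum_ia_iW_i\Big)^2\le2\sum_ia_i^2(p_iQ_i+sp^2)\lesssim\sum_ia_i^2(p+|\mu_i|).
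\]

For $x\le\lambda'$ and $N\sim\Poi(x)$, we have $x\frac d{dx}\log\P(N\ge t)=\E[N|N\ge t]-x\ge w$. Thus $p_i\le pe^{-w\theta_i^-}$ when $\theta_i\le0$. It follows that $|p_i-p|\ge p\gamma_i/2$, where $\gamma_i=1\wedge w\theta_i^-$.

If all $Q_i$ in a block are at least $1/2$, then $\sum\mu_i^2\ge p^2\sum\gamma_i^2/16$ over that block. Otherwise a category is named with probability at least $1/2$. Then $\sum\mu_i\ge1/2-sp\ge1/4$, so $\sum\mu_i^2\ge1/(16s)\ge sp^2\ge p^2\sum\gamma_i^2$. Finally,
\[
\Big(\sum_{i\in S}w\theta_i^-\Big)^2\le\sum_{i\in S}\gamma_i^2\cdot\sum_{i\in S}(1+w^2\theta_i^2).
\]
With \eqref{eq:good}, this gives the bound on $\|\mu\|_2$.

The actual protocol has the same null distribution as the ideal one. Under $q$, each mean changes by at most $\E[n'\one_{n'>n}]\,\|q-q_0\|_1\le e^{-cn}\|q-q_0\|_1$. The covariance bound increases by at most $4de^{-cn}I$. Both changes are negligible, since $n\ge d^{3/4}$, $p\gtrsim d^{-1/2}$, $w\ge1$ and $d$ is large.
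\end{proof}

Put $\tau'=(k_0\wedge k)pw^2/\lambda$, so that $\tau'\le k_0\wedge k$. If $m\ge Ck/\tau'$, the servers can produce $2r$ copies of $W$, with $r\asymp m(k_0\wedge k)/k$. Under \eqref{eq:good} we have $w\rho\lesssim1$. Both requirements of Lemma~\ref{lem:quad} therefore follow from $rp\sqrt k\,w^2\rho^2\ge C$. Thus alternatives that satisfy \eqref{eq:good} are detected as soon as
\begin{equation}\label{eq:final}
\rho^2\ge C\frac{d\sqrt k}{mn\tau'} .
\end{equation}
In case (b) we also run (T1). Since $w^2\lesssim\lambda v+v^2$ and $n\ge d^{3/4}$, the quantity $w^2\sqrt d/n$ is small. So (T1) detects $\chi^2\ge1/w^2$, and we may assume $w^2\chi^2\le1$.

\emph{Local randomness.} Take $S=[d]$, for which \eqref{eq:good} holds. If $\lambda\ge e^{-u/16}/4$, use case (b) with $v=u$. Since $pd\gtrsim de^{-u}\gtrsim b\wedge d$, we get
\[
\tau'\gtrsim\frac{b\wedge d}u\cdot u\,\kappa(u/\lambda)\ge\tL .
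\]
Otherwise $\lambda\le1/4$ and $u\le16\log(1/\lambda)$. Then $\tL\lesssim\tS$, and case (a) gives $\tau'\gtrsim\tL$.

We may assume $m\ge Cd^2/\tL^2$, since otherwise (T2) already attains the rate. In particular $m\ge Cd/\tau'$, and \eqref{eq:final} is the claimed bound.

\emph{Shared randomness.} Use case (a) if $\lambda\le1/4$, and case (b) with $v=1$ otherwise. Let $S$ be a shared, uniformly random set of size $k=k_0\wedge d$. In both cases $\tau'\asymp k\gtrsim\tS$, so \eqref{eq:final} holds if $\rho^2\ge Cd/(mn\sqrt{\tS})$.

The average of $\theta_i^-$ over $S$ has mean $\|q-q_0\|_1/2$ and variance at most $\chi^2/k$. Suppose that $\chi^2\le ck\|q-q_0\|_1^2$, with $c$ small. Chebyshev's and Markov's inequalities then give \eqref{eq:good}, for a large $A$, with probability close to one. In the opposite case $\chi^2\ge ck\rho^2\ge cCd/(mn)$, and (T3) with $\epsilon=1$ detects the alternative. This completes the proof of Theorem~\ref{thm:band}.\qed

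\end{document}
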